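# Outer derivations of the algebras $yx-xy=h(x)$: structure in every characteristic, and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_h=F\langle x,y\rangle/(yx-xy-h)$, where $F$ is a perfect field and $0\neq h\in F[x]$. In characteristic zero, Benkart, Lopes and Ondrus determined the Lie algebra $\mathrm{HH}^1(A_h)$ modulo its largest nilpotent ideal. We give a normal form for the whole Lie algebra in characteristic zero, and we extend their theorem to every prime characteristic. We then decide when two of these Lie algebras are isomorphic. In characteristic $p>0$, the abstract Lie algebra $\mathrm{HH}^1(A_h)$ determines $A_h$. Finally, in every characteristic, $A_h$ and $A_g$ are derived equivalent only if they are isomorphic.

## 1. Introduction

Let $F$ be a perfect field of characteristic $p\ge0$. When $p=0$, the condition $p\mid i$ means $i=0$, and $F[x^p]=F[x^p,y^p]=F$. Put $R=F[x]$ and write
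$$h=c\,u_1^{m_1}\cdots u_k^{m_k},\qquad K_i=R/u_iR,\qquad n=\sum_i\deg u_i,\qquad d=\gcd(h,h'),$$
where $c\in F^*$ and the $u_i$ are distinct monic primes. Let
$$A=A_h,\qquad \mathfrak g=\mathrm{HH}^1(A)=\mathrm{Der}(A)/\mathrm{Inn}(A),\qquad W=\mathrm{Der}\,F[\eta].$$

### 1.1. Previous results

**Characteristic zero.** Following work of Nowicki [No], Benkart, Lopes and Ondrus proved that $\mathfrak g$ is the product of its $n$-dimensional centre and $[\mathfrak g,\mathfrak g]$. They showed that $[\mathfrak g,\mathfrak g]$ has a largest nilpotent ideal, with quotient $\prod_{m_i\ge2}K_i\otimes W$ [BLO, Thm. 5.1]. Suárez-Álvarez [SA] gave explicit representatives and brackets for $h=x^N$.

Lopes and Solotar [LS] computed $\mathrm{HH}^2(A)$ and its composition factors over $\mathfrak g$. They deduced that, for $F$ algebraically closed, the partition $(m_1,\dots,m_k)$ is a derived invariant.

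**Characteristic $p>0$.** The centre of $A$ is a polynomial ring $Z=F[X,\zeta]$ with $X=x^p$. Section 6 of [BLO] gives generators of $\mathfrak g$ and bracket formulas, and computes the image $L$ of $\mathfrak g$ in $\mathrm{Der}\,Z$. It also shows that $\mathfrak g$ is free over $Z$ if and only if $d=1$. The $Z$-module $\mathrm{HH}^2(A)$ is described in [LS].

**Isomorphisms.** Call $h$ and $g$ *affinely equivalent* if $h(\mu x+\nu)=c\,g(x)$ for some $\mu,c\in F^*$ and $\nu\in F$. This holds if and only if $A_h\cong A_g$ ([AD] for $p=0$, and [BLO1, Thm. 8.2] in general).

To my knowledge, three problems were open: the analogue of [BLO, Thm. 5.1] for $p>0$, the isomorphism problem for the Lie algebras $\mathfrak g$, and the derived equivalence classification of the $A_h$. We solve all three over perfect fields.

### 1.2. New results

For $m\geq1$ put $m^*=m-1$ if $p\nmid m$, and $m^*=m$ if $p\mid m$. Let $\mathfrak t_m$ be the Lie algebra over $F$ with basis
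$$e_{i,r}\qquad(1\le i\le m^*,\ \ r\ge0,\ \ i\text{ and }r\text{ not both divisible by }p)$$
and bracket
$$[e_{i,r},e_{j,s}]=(is-jr)\,e_{i+j-m+1,\;r+s-1}.\tag{1}$$
Symbols with any other indices are zero. In particular $\mathfrak t_1=0$. Section 3 realizes (1) as a Poisson bracket.

Let $T\subseteq\mathfrak g$ be the ideal of classes of derivations that become inner on $A[h^{-1}]$.

**Theorem A (structure).**

1. There is an isomorphism of Lie algebras $T\cong\prod_iK_i\otimes\mathfrak t_{m_i}$.
2. The ideal $T$ is a direct factor of $\mathfrak g$ if and only if $p=0$ or all $m_i<p$. In these cases
$$\mathfrak g\cong F^n\times\prod_iK_i\otimes\mathfrak t_{m_i}\qquad(p=0,\text{ with }F^n\text{ abelian}),$$
$$\mathfrak g\cong\big(Zh^p\partial_X\oplus Zd^p\partial_\zeta\big)\times\prod_iK_i\otimes\mathfrak t_{m_i}\qquad(p>0).$$
3. Let $p>0$ and let $h$ be arbitrary. Write $m_i^*=q_ip+r_i$ with $0\le r_i<p$. As a $Z$-module,
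$$\mathfrak g\cong Z^2\oplus\bigoplus_i\Big[\big(Z/u_i^{p(q_i+1)}Z\big)^{pr_i}\oplus\big(Z/u_i^{pq_i}Z\big)^{p^2-pr_i-1}\Big].$$

For odd $p$, let $H$ be the Hamiltonian Lie algebra obtained from $F[t,\eta]/(t^p)$, with bracket $f_\eta g_t-f_tg_\eta$, by factoring out the central subspace $F[\eta^p]$. Put $\mathfrak n_1=0$. For $m\ge2$ define $\mathfrak n_m\subset\mathfrak t_m$ by the middle column of the following table. When $p=0$ only the first row occurs.

| Case | $\mathfrak n_m$ is spanned by | $\mathfrak t_m/\mathfrak n_m$ |
|---|---|---|
| (I) $m\not\equiv0,1 \pmod p$ | the $e_{i,r}$ with $i\le m-2$ | $W$ |
| (II) $m\equiv1\pmod p$ | the $e_{i,r}$ with $i\le m-2$ | abelian |
| (III) $p$ odd, $p\mid m$ | the $e_{i,r}$ with $i\le m-p$ | $H$ |
| (IV) $p=2$, $m$ even | all $e_{i,r}$ except the $e_{m-1,r}$ with $r$ odd | abelian |

**Theorem B (radicals).** Let $p>0$. Then $\prod_iK_i\otimes\mathfrak n_{m_i}$ is the largest nilpotent ideal of $\mathfrak g$. Adding to it the factors $K_i\otimes\mathfrak t_{m_i}$ of types (II) and (IV) gives the largest solvable ideal $\mathfrak r$ of $\mathfrak g$. There is an exact sequence
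$$0\to\prod_{m_i\text{ of type (I)}}K_i\otimes W\ \times\prod_{m_i\text{ of type (III)}}K_i\otimes H\ \to\ \mathfrak g/\mathfrak r\ \to\ L\to0 .$$

**Theorem C (isomorphism problem).** Let $h,g\in R$ be nonzero.

1. If $p=0$, the Lie algebras $\mathrm{HH}^1(A_h)$ and $\mathrm{HH}^1(A_g)$ are isomorphic if and only if $h$ and $g$ have the same $n$ and the same multiset $\{(K_i,m_i):m_i\ge2\}$, with the fields taken up to $F$-isomorphism.
2. If $p>0$, they are isomorphic as Lie algebras over $F$ if and only if $A_h\cong A_g$.

Part 2 assumes no compatibility with the $Z$-module structure or the $p$-th power map, and it includes $p=2$.

**Theorem D (derived rigidity).** In any characteristic, $A_h$ and $A_g$ are $F$-linearly derived equivalent if and only if they are isomorphic. The same therefore holds for Morita equivalence.

So the derived category determines the positions of the roots up to an affine map, as well as their multiplicities. For example, the complex polynomials $x(x-1)(x-\tau)$ with $\tau\ne0,1$ all have the same partition and the same $\mathfrak g$. By Theorem D, each derived equivalence class contains at most six values of $\tau$.

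**Sources of the methods.** Lemma 3.1 and Proposition 3.2 recast computations of [BLO, Thms. 2.17 and 4.15] in $A[h^{-1}]$. Recovering a space from its Lie algebra of vector fields goes back to Shanks and Pursell [SP], and centroids were used in [BLO, Prop. 5.28]. Studying derived equivalences through the centres of reductions modulo $p$ is a method used by Tikaradze [Ti].

## 2. Preliminaries

Let $\delta=h\,\frac{d}{dx}$ and $R_h=R[h^{-1}]$. Then $A=\bigoplus_rRy^r$ lies in $B:=A[h^{-1}]=\bigoplus_rR_hy^r$, and
$$y^rf=\sum_j\binom rj\delta^j(f)\,y^{r-j}\qquad(f\in R_h).\tag{2}$$
Hence $[A,A]\subseteq hA$. If $f\in R$ divides $h$, then $f\mid\delta(f)$, so $fA=Af$.

Every derivation $D$ of $A$ extends uniquely to $B$, and $[D,\mathrm{ad}\,w]=\mathrm{ad}\,D(w)$. This shows that $T$ is an ideal. For $f\in R$, let $D_f$ be the derivation with $D_f(x)=0$ and $D_f(y)=f$.

For $0\ne f\in R$, let $\varrho(f)$ be the monic divisor of $f$ of largest degree that lies in $F[x^p]$. For $p>0$ it is the gcd of the coordinates of $f$ in the $F[x^p]$-basis $1,x,\dots,x^{p-1}$. Put $\varrho=\varrho(h)$. The formation of $d$, $\varrho$, $\mathfrak g$ and $T$ commutes with extension of the ground field.

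If $p=0$, the centre $Z(B)$ is $F$. If $p>0$, we use the following published facts.

**(P1)** [BLO, Thm. 2.4]. The centre of $A$ is the polynomial ring $Z=F[X,\zeta]$, where $X=x^p$, $\zeta=y^p-\omega y$ and $\omega=\delta^p(x)/h\in F[X]$. Consequently $Z(B)=Z[h^{-p}]$.

**(P2)** [BLO, Lem. 6.8 and Thm. 6.17]. The restriction map $\mathrm{Res}:\mathfrak g\to\mathrm{Der}\,Z$ satisfies $\mathrm{Res}\,D_f=(fh^{p-1})^{(p-1)}\partial_\zeta$. Its image is
$$L=Za\,\partial_X\oplus Zb\,\partial_\zeta,\qquad a=h^p/\varrho,\qquad b=\varrho(h^{p-1}).$$

**(P3)** [Re]. The Weyl algebra is Azumaya over its centre.

**(P4)** [SF, Ch. 4, §2]. The Jacobson–Witt algebra $\mathrm{Der}\big(\kappa[X,\zeta]/(X^p,\zeta^p)\big)$ is simple for every field $\kappa$ of characteristic $p$.

We record three consequences.

First, $B$ is a central localization of the Weyl algebra generated by $x$ and $h^{-1}y$. By (P3), a derivation of $B$ is inner exactly when it kills the centre. Hence $T=\ker\mathrm{Res}$ and $\mathfrak g/T=L$.

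Second, let $\lambda\in\bar F$ be a root of $h$ of multiplicity $m$. The exponents of $X-\lambda^p$ in $a$ and $b$ are
$$\alpha(m)=m-\lfloor m/p\rfloor,\qquad\beta(m)=m-\lceil m/p\rceil .\tag{3}$$
Thus $\alpha-\beta\in\{0,1\}$. The sum $\alpha(m)+\beta(m)$ is strictly increasing in $m\ge0$, because $p$ cannot divide both $m$ and $m+1$.

Third, put $\Lambda=F[X^p,\zeta^p]$. All derivations of $A$ kill $\Lambda$, so $\mathfrak g$ and $L$ are Lie algebras over $\Lambda$, and $L$ is free of finite rank. For any homomorphism from $\Lambda$ to a field $\kappa$, the Lie algebra $\kappa\otimes_\Lambda\mathrm{Der}\,Z$ becomes the algebra of (P4) over $\bar\kappa$. It is therefore central simple over $\kappa$. In particular, for $Q=\mathrm{Frac}\,\Lambda$,
$$Q\otimes_\Lambda L=Q\otimes_\Lambda\mathrm{Der}\,Z\quad\text{is central simple over }Q.\tag{4}$$
So $L$ has no nonzero solvable ideal.

## 3. The ideal $T$

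**Lemma 3.1.** We have $\delta(d^{-1}R)\subseteq R$ and
$$\{w\in B:[w,A]\subseteq A\}=d^{-1}A+Z(B).$$

*Proof.* Write $h=d\pi$. From $h'=d'\pi+d\pi'$ we get $d\mid d'\pi$. Hence $\delta(f/d)=\pi f'-f\pi d'/d\in R$ for $f\in R$.

Now $[y,\sum f_ry^r]=\sum\delta(f_r)y^r$ and $[d^{-1}A,x]\subseteq d^{-1}hA\subseteq A$. This proves the inclusion $\supseteq$.

Let $C=\{f\in R_h:f'=0\}$. We claim that $f\in R_h$ and $\delta(f)\in R$ imply $f\in d^{-1}R+C$. This can be checked over $\bar F$, using the partial fraction expansion of $f$. A term $(x-\lambda)^{-i}$ with $p\mid i$ lies in $C$. A term with $p\nmid i$ contributes a term of order $i+1$ to $f'$. Then $i+1$ is at most the multiplicity of $\lambda$ in $h$, so the term lies in $d^{-1}R$. This proves the claim.

Suppose $[w,A]\subseteq A$, and let $fy^r$ be the leading term of $w$. We use induction on $r$. Since $[y,w]\in A$, the claim lets us subtract an element of $d^{-1}Ry^r$ and assume $f\in C$.

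If $p\mid r$, subtract the central element $f\zeta^{r/p}$, or just $f$ when $r=0$. If $p\nmid r$, the coefficient of $y^{r-1}$ in $[w,x]$ is $rfh$, so $fh\in R$. Then $fh'=(fh)'\in R$, so $fd\in R$, and we subtract $fy^r\in d^{-1}A$. In both cases the degree drops. ∎

Identify $B$ with the commutative ring $R_h[y]$, as a vector space, by writing coefficients on the left. Give $R_h[y]$ the Poisson bracket
$$\{fy^r,gy^s\}=\big(rf\,\delta(g)-sg\,\delta(f)\big)y^{r+s-1}\qquad(f,g\in R_h).$$

**Proposition 3.2.** The map $w\mapsto\mathrm{ad}\,w$ induces an isomorphism of Lie algebras
$$d^{-1}F[x,y]\big/\big(F[x,y]+\varrho^{-1}F[x^p,y^p]\big)\ \xrightarrow{\ \sim\ }\ T,$$
where the left side has the Poisson bracket. For $p>0$, the elements $X$ and $\zeta$ of $Z$ act on the left side as $x^p$ and $y^p$.

*Proof.* By Lemma 3.1,
$$T\cong d^{-1}A\big/\big(A+(Z(B)\cap d^{-1}A)\big).$$
If $f\in d^{-1}R$ and $j\geq2$, then $\delta^j(f)\in hR$. So for $f,g\in d^{-1}R$, all terms with $j\ge2$ in the expansion of $[fy^r,gy^s]$ by (2) lie in $A$. The commutator therefore agrees with the Poisson bracket modulo $A$. This finishes the case $p=0$.

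Let $p>0$. Since $\delta^{p-1}(x)\in hR$, we have $\omega=(\delta^{p-1}(x))'\in dR$. Hence $\zeta$ acts on $d^{-1}A/A$ as $y^p$.

We have $Z(B)=C[\zeta]$, and $\zeta\in A$ is monic in $y$. Induction on the degree gives $Z(B)\cap d^{-1}A=(C\cap d^{-1}R)[\zeta]$. Finally, $C\subseteq F(X)$, and a polynomial in $F[X]$ divides $d$ if and only if it divides $h$, that is, if and only if it divides $\varrho$. So $C\cap d^{-1}R=\varrho^{-1}F[X]$. ∎

**Proof of Theorem A(1) and A(3).** Fix $u=u_i$, $m=m_i$ and $K=K_i$. As $u$ is separable, its exponent in $d$ is $m^*$, and the $u$-adic completion of $R$ is $K[[t]]$ with $t=u$. The derivation $\delta$ extends to this completion and kills $K$. It equals $t^mv\,\partial_t$ for a unit $v\in K[[t]]$.

Put $\eta=y/v$. Then $K[[t]][y]=K[[t]][\eta]$, and $\{\eta,f\}=t^m\partial_tf$ for $f\in K((t))$. By the Leibniz rule,
$$\{t^{-i}\eta^r,\ t^{-j}\eta^s\}=(is-jr)\,t^{-(i+j-m+1)}\eta^{r+s-1}.\tag{5}$$

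The maps $R_h[y]\to K((t))[y]$ preserve Poisson brackets. By the Chinese remainder theorem, they identify the Lie algebra $d^{-1}F[x,y]/F[x,y]$ with the product, over all $u$, of the Lie algebras
$$t^{-m^*}K[t,\eta]/K[t,\eta].$$
Setting $e_{i,r}=t^{-i}\eta^r$ proves A(1) for $p=0$.

Let $p>0$. The ring $F[X]$ maps into $\ker\partial_t=K[[t^p]]$. For every $N$, the map $F[X]/(u^{pN})\to K[t^p]/(t^{pN})$ is injective, and hence bijective by dimension. Also $y^p=v^p\eta^p$, and $v^p$ is a unit of $K[[t^p]]$. So $\zeta\mapsto y^p$ gives isomorphisms
$$Z/u^{pN}Z\ \cong\ K[t^p,\eta^p]/(t^{pN}).\tag{6}$$

The image of $\varrho^{-1}F[x^p,y^p]$ is an $F[X]$-submodule, so it is the sum of its $u$-components. The exponent of $u$ in $\varrho$ is $p\lfloor m/p\rfloor$. By (6), the $u$-component is spanned over $K$ by the monomials $t^{-i}\eta^r$ with $1\le i\le m^*$, $p\mid i$ and $p\mid r$. This proves A(1).

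Since $L\cong Z^2$ is free, $\mathfrak g\cong Z^2\oplus T$ as a $Z$-module. Sort the $e_{i,r}$ by the class of $(i,r)$ modulo $p$. By (6), each class other than $(0,0)$ spans over $K$ a cyclic module $Z/u^{pN}Z$, where $N$ is the number of integers in $[1,m^*]$ congruent to $i$. Counting the classes gives A(3). ∎

We write $T_u\cong K\otimes\mathfrak t_m$ for the factor of $T$ belonging to $u$.

## 4. Splitting: proof of Theorem A(2)

### 4.1. Sufficiency

Assume that $p=0$ or that all $m_i<p$. Inner derivations map $A$ into $hA\subseteq dA$, so there is a linear map
$$\mathrm{ev}:\mathfrak g\to A/dA,\qquad D\mapsto D(y).$$
Let $\mathfrak c$ be its kernel. We show that $\mathfrak g=\mathfrak c\times T$. For this we may assume $F=\bar F$. A root $\lambda$ of $h$ of multiplicity $m$ has multiplicity $m-1$ in $d$, so $h/(x-\lambda)\in dR$.

*Step 1: $\mathfrak g=\mathfrak c\oplus T$ as vector spaces.* Suppose $f\in d^{-1}R$ has a pole of order $i\geq 1$ at $\lambda$. Then $p\nmid i$, so $\delta(f)$ vanishes at $\lambda$ to order exactly $m-i-1<m-1$. Thus $\delta:d^{-1}R/R\to R/dR$ is injective, and hence bijective by dimension.

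The composite $d^{-1}A/A\twoheadrightarrow T\to A/dA$ applies $-\delta$ to each coefficient. So $\mathrm{ev}|_T$ is bijective, as required.

*Step 2: if $D(y)\in dA$, then $D(x)\in hA$.* For $w\in A$, let $\nabla_w:R\to A$ be the derivation with $\nabla_w(x)=w$. If $f\mid h$, factor $f$ into linear factors, each of which is normal in $A$. The Leibniz rule gives
$$\nabla_w(f)\in\sum_{f(\lambda)=0}\frac{f}{x-\lambda}\,hA\ \subseteq\ fdA\qquad\text{for }w\in hA.\tag{7}$$

Put $\Phi(w)=[y,w]-\nabla_w(h)$. From (7) and $\delta(hR)\subseteq hdR$ we get $\Phi(hA)\subseteq hdA$. Applying $D$ to the relation $[y,x]=h$ gives
$$\Phi(Dx)=-[Dy,x]\in hdA.$$

Suppose $Dx\notin hA$. Delete from $Dx$ all terms whose coefficient lies in $hR$. The result $w$ has a leading term $fy^r$ with $h\nmid f$, and $\Phi(w)\in hdA$. The coefficient of $y^r$ in $\Phi(w)$ is
$$hf'-h'f=h^2(f/h)'.$$
So $(f/h)'\in(d/h)R$ has at most simple poles. But $f/h$ has a pole whose order lies between $1$ and some $m_i$, and so is not divisible by $p$. Its derivative then has a pole of order at least $2$, a contradiction.

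*Step 3: $\mathfrak c$ is a subalgebra that commutes with $T$.* By Step 2, $\mathfrak c$ consists of the classes of the derivations $D$ with $D(A)\subseteq dA$. It is therefore a subalgebra. For such $D$, Step 2 and (7) give $D(d)\in d^2A$. Hence, for $w\in A$,
$$D(d^{-1}w)=d^{-1}D(w)-d^{-1}D(d)\,d^{-1}w\in A.$$
So $[\mathfrak c,T]=0$, and $\mathfrak g=\mathfrak c\times T$.

*Step 4: identification of $\mathfrak c$ over the original field.* If $p>0$, then $\mathfrak c\cong L$. By (3), $a$ and $b$ are scalar multiples of $h^p$ and $d^p$.

If $p=0$, then (2) and induction on the degree show that $[A,x]=hA$ and that the centralizer of $x$ in $A$ is $R$. By Step 2, each class in $\mathfrak c$ has a representative that kills $x$. This representative is $D_f$ for some $f\in dR$. It is inner exactly when $f\in\delta(R)=hR$. The $D_f$ commute, so $\mathfrak c\cong dR/hR$ is abelian of dimension $n$.

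### 4.2. Necessity

Suppose that $p>0$ and that $h$ has a root of multiplicity $m\ge p$. We may assume $F=\bar F$. If $T$ were a direct factor, every element of $\mathfrak g$ would act on the corresponding factor $\mathfrak t_m$ by an inner derivation.

Choose $0\le j<p$ with $j\equiv m-1\pmod p$. In the notation of Section 3, choose $f\in R$ with $f\equiv t^jv\pmod{t^m}$. We have $D_f(y^r)\equiv rfy^{r-1}\pmod{hA}$. So $D_f$ acts on $\mathfrak t_m$ as $f\partial_y=t^j\partial_\eta$, that is,
$$e_{i,r}\mapsto r\,e_{i-j,r-1}.$$
This operator is nonzero, since $j+1\le p\le m^*$ and it sends $e_{j+1,1}$ to $e_{1,0}$.

Grade $\mathfrak t_m$ by $\deg e_{i,r}=(m-1-i,\ r-1)\in\mathbb Z^2$. The operator is homogeneous of degree $(j,-1)$. If it were inner, it would be $\mathrm{ad}$ of an element of that degree. But $e_{m-1-j,0}=0$, because $p\mid m-1-j$. This contradiction completes the proof of Theorem A. ∎

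## 5. The radicals: proof of Theorem B

**Lemma 5.1.** Let $p\ne2$ and let $K/F$ be a finite extension. Then $K\otimes W$ has no nonzero solvable ideal. If $p$ is odd, neither does $K\otimes H$.

*Proof.* It suffices to show that every nonzero ideal $J$ is nonabelian.

In $K\otimes W$ the operator $\mathrm{ad}\,\partial_\eta$ is locally nilpotent. So $J$ contains some $\gamma\partial_\eta\ne0$ with $\gamma'=0$. It then contains $\frac12[\gamma\partial_\eta,\eta^2\partial_\eta]=\gamma\eta\partial_\eta$, and $[\gamma\partial_\eta,\gamma\eta\partial_\eta]=\gamma^2\partial_\eta\ne0$.

In $K\otimes H$ the operators $\mathrm{ad}\,\eta=\partial_t$ and $\mathrm{ad}\,t=-\partial_\eta$ commute and are nilpotent. So $J$ contains a nonzero element killed by both. Such an element has the form $\gamma_1t+\gamma_2\eta$ with $\gamma_1,\gamma_2\in K[\eta^p]$. Its bracket with $t^2$ is $2\gamma_2t$. Whether or not $\gamma_2=0$, it follows that $J$ contains $\gamma t$ for some $0\neq\gamma\in K[\eta^p]$. Then $J$ contains $\frac12[t\eta^2,\gamma t]=\gamma t\eta$, and $[\gamma t\eta,\gamma t]=\gamma^2t\ne0$. ∎

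**Lemma 5.2.** For $m\ge2$, the largest nilpotent ideal of $K\otimes\mathfrak t_m$ is $K\otimes\mathfrak n_m$, and $\mathfrak t_m/\mathfrak n_m$ is as stated in the table.

*Proof.* Write $\mathfrak t=K\otimes\mathfrak t_m$ and $\mathfrak n=K\otimes\mathfrak n_m$.

Suppose first that $p\nmid m$. Setting $\deg e_{i,r}=m-1-i$ grades $\mathfrak t$ in degrees $0,\dots,m-2$. The subspace $\mathfrak n$ is the part of positive degree, so it is a nilpotent ideal. In degree zero,
$$[e_{m-1,r},e_{m-1,s}]=(m-1)(s-r)\,e_{m-1,r+s-1}.$$

In case (I) the degree-zero part is therefore $K\otimes W$, and Lemma 5.1 applies.

In case (II) it is abelian, and $m\ge3$. An element outside $\mathfrak n$ has degree-zero component $t^{1-m}f(\eta)$ with $f'\ne0$. By (1), it acts on $\mathfrak t_{\ge1}/\mathfrak t_{\ge2}=t^{2-m}K[\eta]$ as multiplication by $f'$. So it is not ad-nilpotent, and it lies in no nilpotent ideal.

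Now suppose $p\mid m$. Then $\mathfrak t$ is a Lie algebra over $O=K[t^p,\eta^p]/(t^m)$. It is free over $O$ on the elements $t^{-m}t^i\eta^r$ with $0\le i,r<p$ and $(i,r)\ne(0,0)$, and
$$[t^{-m}f,\ t^{-m}g]=t^{-m}(f_\eta g_t-f_tg_\eta).$$

In case (III), $\mathfrak n=t^p\mathfrak t$ is a nilpotent ideal with quotient $K\otimes H$, and Lemma 5.1 applies.

In case (IV), the basis $\xi_0=t^{1-m}\eta$, $\xi_1=t^{1-m}$, $\xi_2=t^{-m}\eta$ satisfies
$$[\xi_0,\xi_1]=\xi_1,\qquad[\xi_0,\xi_2]=\xi_2,\qquad[\xi_1,\xi_2]=0.$$
So $\mathfrak n=t^2O\xi_0+O\xi_1+O\xi_2=t^2\mathfrak t+[\mathfrak t,\mathfrak t]$ is a nilpotent ideal with abelian quotient. An element outside $\mathfrak n$ acts on $O\xi_1$ by a non-nilpotent element of $O$, so it lies in no nilpotent ideal. ∎

In characteristic $p$, derivations need not preserve the radical of an ideal. We therefore need one more lemma.

**Lemma 5.3.** Let $p>0$, and let $u$ be a prime factor of $h$ of multiplicity $m\ge2$. Then $T_u$ and its subalgebra $K\otimes\mathfrak n_m$ are ideals of $\mathfrak g$.

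*Proof.* The factor $T_u$ consists of the elements of $T$ killed by a power of $u^{p^2}\in\Lambda$. So it is an ideal. Let $D\in\mathrm{Der}\,A$.

Suppose $p\mid m$. By (P2) and (3), $D(u^p)\in aZ\subseteq u^pZ$. The identity $[D,u^p\tau]=D(u^p)\tau+u^p[D,\tau]$ shows that $u^pT_u$ is an ideal of $\mathfrak g$. So is $[T_u,T_u]$. This covers cases (III) and (IV).

Suppose $p\nmid m$, and write $h=u^mf$. We have $D(h)=[Dy,x]+[y,Dx]\in hA$, so $D(u^m)f\in u^mA$. Since $[A,u]\subseteq hA\subseteq u^2A$,
$$D(u^m)\equiv m\,u^{m-1}D(u)\pmod{u^mA}.$$
Thus $D(u)f\in uA$. The ring $A/uA=K[y]$ is a domain in which $f\ne0$, so $D(u)\in uA$. Therefore $D$ preserves $u^{2-m}A$, whose image in $T$ is $K\otimes\mathfrak n_m$. ∎

**Proof of Theorem B.** By (4), every solvable ideal $J$ of $\mathfrak g$ lies in $T$. Its projection to each $T_u$ is a solvable ideal of $T_u$, and is nilpotent if $J$ is. By Lemmas 5.1 and 5.2, $J$ lies in $\mathfrak r$, and it lies in $\prod K_i\otimes\mathfrak n_{m_i}$ if it is nilpotent.

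These two subspaces are ideals of $\mathfrak g$ by Lemma 5.3. They are respectively solvable and nilpotent by Lemma 5.2. The exact sequence is $0\to T/\mathfrak r\to\mathfrak g/\mathfrak r\to L\to0$. ∎

## 6. The isomorphism problem: proof of Theorem C

### 6.1. Characteristic zero

The stated invariants determine $\mathfrak g$ by Theorem A(2). We show that they can be recovered from $\mathfrak g$.

Let $m\ge2$. The operator $\mathrm{ad}\,e_{m-1,0}=(m-1)\partial_\eta$ is surjective on $T_u$, so $T_u$ is perfect. Hence $n=\dim\mathfrak g/[\mathfrak g,\mathfrak g]$.

The Lie algebra $K\otimes W$ is simple over $F$, and its isomorphism class determines $K$ [BLO, Lem. 5.19 and Prop. 5.28]. A nonsolvable ideal $J$ of $T_u$ therefore maps onto $K\otimes W$. Then $T_u/J$ is both nilpotent and perfect, so $J=T_u$.

Now let $J$ be a nonsolvable ideal of $\mathfrak g$. It projects onto some nonzero factor $T_u$, so it contains $[J,T_u]=T_u$. Thus the nonzero factors $T_u$ are exactly the minimal nonsolvable ideals of $\mathfrak g$.

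Each such factor determines $K$, through its quotient by the largest nilpotent ideal. It also determines $m$. Indeed,
$$[e_{m-2,0},e_{j,s}]=(m-2)s\,e_{j-1,s-1},$$
so the $l$-th term of the lower central series of $K\otimes\mathfrak n_m$ is its part of degree at least $l$. Its nilpotency class is therefore exactly $m-2$. This proves C(1).

### 6.2. Characteristic $p>0$

Write $\mathfrak g',T',L',\Lambda'$ for the objects attached to $g$. Let $\phi:\mathfrak g\to\mathfrak g'$ be an isomorphism of Lie algebras over $F$. We must show that $h$ and $g$ are affinely equivalent.

**Step 1: $\phi(T)=T'$.** Let $I=[\mathfrak g,T]$. This is a $\Lambda$-submodule of $T$. By Proposition 3.2, it is finitely generated over $F[\zeta^p]$.

Transport the action of $\Lambda'$ to $\mathfrak g$ through $\phi$, and denote it by $*$. The bracket is bilinear for both actions, so $I$ is stable under both. They commute on $I$: for $z\in\Lambda$, $z'\in\Lambda'$, $\xi\in\mathfrak g$ and $\tau\in T$,
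$$z'*(z[\xi,\tau])=[z'*\xi,\ z\tau]=z\,(z'*[\xi,\tau]).$$

Thus $\Lambda'$ and $F[\zeta^p]$ generate a commutative subalgebra of $\mathrm{End}_{F[\zeta^p]}(I)$. This subalgebra is finite over $F[\zeta^p]$, so it contains no polynomial ring in two variables. Some nonzero element of $\Lambda'$ therefore kills $\phi(I)$.

Since $L'$ is torsion-free over $\Lambda'$, we get $[\mathfrak g',\phi(T)]=\phi(I)\subseteq T'$. Since $L'$ has zero centre, $\phi(T)\subseteq T'$. Equality follows by symmetry. So $\phi$ induces an isomorphism $L\to L'$, which we also call $\phi$.

**Step 2: recovering $\Lambda$.** The centroid of $L$ consists of the $F$-linear maps $\chi:L\to L$ with $\chi[\xi_1,\xi_2]=[\chi\xi_1,\xi_2]$. For such a map and $z\in\Lambda$,
$$[\chi(z\xi_1),\xi_2]=\chi[\xi_1,z\xi_2]=[z\chi(\xi_1),\xi_2].$$
As $L$ has zero centre, $\chi$ is $\Lambda$-linear. By (4), it is multiplication by an element of $Q$. This element preserves the free $\Lambda$-module $L$, so it lies in $\Lambda$.

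The centroid is therefore $\Lambda$. Hence there is an $F$-algebra isomorphism $\psi:\Lambda\to\Lambda'$ with $\phi(z\xi)=\psi(z)\phi(\xi)$.

**Step 3: a local length.** In Steps 3 and 4 we extend scalars to $\bar F$. For a height-one prime $\mathfrak p$ of $\Lambda$, let $m(\mathfrak p)$ be the order of $h^{p^2}\in\Lambda$ at $\mathfrak p$. This is the multiplicity of $\lambda$ in $h$ if $\mathfrak p=(X^p-\lambda^{p^2})$, and it is $0$ for all other primes. Let $\alpha,\beta$ be given by (3) with $m=m(\mathfrak p)$.

Let $\ell(\mathfrak p)$ be the length of the $\Lambda_{\mathfrak p}$-module $L_{\mathfrak p}/[L_{\mathfrak p},L_{\mathfrak p}]$. We claim that
$$\ell(\mathfrak p)=p(\alpha+\beta-1)+\varepsilon,\qquad0\le\varepsilon\le p,\tag{8}$$
and that $\varepsilon=p$ is possible only if $\alpha=\beta$ and $p\mid\beta$.

If $m=0$, then $L_{\mathfrak p}=(\mathrm{Der}\,Z)_{\mathfrak p}$ is simple modulo $\mathfrak p$. By Nakayama's lemma it is perfect. So (8) holds with $\alpha=\beta=0$ and $\varepsilon=p$.

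Let $m>0$, so that $\alpha\ge1$. Translate $X$ so that $\mathfrak p=(X^p)$. Put
$$\kappa=\bar F(\zeta),\qquad\kappa_0=\bar F(\zeta^p),\qquad E=X\partial_X,\qquad\partial=\partial_\zeta.$$
Then $L_{\mathfrak p}$ is the localization at $(X^p)$ of the graded Lie algebra over $\kappa_0[X^p]$
$$M=\bigoplus_{j\ge\alpha-1}\kappa X^jE\ \oplus\ \bigoplus_{i\ge\beta}\kappa X^i\partial .$$
For $f_1,f_2\in\kappa$, the brackets are
$$\begin{aligned}
[f_1X^iE,\ f_2X^jE]&=(j-i)f_1f_2\,X^{i+j}E,\\
[f_1X^i\partial,\ f_2X^jE]&=X^{i+j}\big(f_1\,\partial(f_2)\,E-i\,f_1f_2\,\partial\big),\\
[f_1X^i\partial,\ f_2X^j\partial]&=\big(f_1\,\partial(f_2)-f_2\,\partial(f_1)\big)X^{i+j}\partial .
\end{aligned}$$
Since $\alpha-\beta\in\{0,1\}$, all brackets lie in degrees at least $N:=\alpha+\beta-1$. For $i\ge\beta$, $j\ge\alpha-1$ and $f\in\kappa$,
$$[fX^i\partial,\ \zeta X^jE]-[\zeta fX^i\partial,\ X^jE]=fX^{i+j}E,\qquad[fX^i\partial,\ X^jE]=-i\,fX^{i+j}\partial .$$

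So $[M,M]$ contains $\kappa X^lE$ for all $l\ge N$. It contains $\kappa X^l\partial$ for all $l>N$, because we may take $i=\beta$ or $i=\beta+1$.

It remains to consider $\kappa X^N\partial$. If $p\nmid\beta$, this space lies in $[M,M]$. If $\alpha=\beta+1$, then $[M,M]$ contains its nonzero element $[X^\beta\partial,\zeta X^\beta\partial]=X^N\partial$.

The part of $M$ of degree less than $N$ has dimension $\beta+(\alpha-1)$ over $\kappa$, and $[\kappa:\kappa_0]=p$. Since $X^p$ acts nilpotently on $M/[M,M]$, we have $\ell(\mathfrak p)=\dim_{\kappa_0}M/[M,M]$. The claim follows.

**Step 4: multiplicities are preserved.** Put $\mathfrak p'=\psi(\mathfrak p)$. By Step 2, $\ell(\mathfrak p)=\ell(\mathfrak p')$. Suppose that the multiplicities differ, say $m(\mathfrak p)<m(\mathfrak p')$.

Since $\alpha+\beta$ is strictly increasing, (8) leaves only one possibility. The pairs of exponents at $\mathfrak p$ and $\mathfrak p'$ must be $(\beta,\beta)$ and $(\beta+1,\beta)$, with $p\mid\beta$.

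Extend $\phi$ to the fraction fields of $\Lambda$ and $\Lambda'$. It then gives a semilinear isomorphism between
$$\mathfrak p^{-\beta/p}L_{\mathfrak p}=(\mathrm{Der}\,Z)_{\mathfrak p}\qquad\text{and}\qquad G:=\mathfrak p'^{-\beta/p}L'_{\mathfrak p'}=Z'_{\mathfrak p'}X\partial_X\oplus Z'_{\mathfrak p'}\partial_\zeta .$$
On the right we have translated $X$ so that $\mathfrak p'=(X^p)$.

The first algebra is simple modulo $\mathfrak p$. The second is not simple modulo $\mathfrak p'$: its elements preserve the ideal $(X)$, so $XG/X^pG$ is a nonzero proper ideal of $G/X^pG$. This contradiction shows that $m(\mathfrak p)=m(\mathfrak p')$.

**Step 5: conclusion.** By Step 4, $\psi(h^{p^2})=c\,g^{p^2}$ for a nonzero scalar $c$. This scalar lies in $F$, because $\psi$ is defined over $F$. If $h$ is constant, then so is $g$, and we are done.

Otherwise $h^{p^2}$ and $g^{p^2}$ are nonconstant polynomials in $x^{p^2}$. Comparing degrees in $\zeta^p$ shows that $\psi(x^{p^2})\in F[x^{p^2}]$. The same holds for $\psi^{-1}$, so $\psi(x^{p^2})$ has degree one in $x^{p^2}$. As $F$ is perfect, $\psi(x^{p^2})=(\mu x+\nu)^{p^2}$ for some $\mu\in F^*$ and $\nu\in F$. Thus
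$$h(\mu x+\nu)^{p^2}=c\,g(x)^{p^2}.$$
Taking $p^2$-th roots shows that $h$ and $g$ are affinely equivalent. The converse in C(2) is clear. ∎

## 7. Derived equivalences: proof of Theorem D

Let $A=A_h$ and $A'=A_g$ be derived equivalent over $F$. We use two standard results.

* By Rickard [Ri], there are bounded complexes of bimodules $U$ and $V$, perfect on each side, with $U\otimes^{\mathbf L}_{A'}V\cong A$ and $V\otimes^{\mathbf L}_AU\cong A'$ in the derived categories of bimodules.
* For any such pair over a field, the functor $V\otimes^{\mathbf L}_A-\otimes^{\mathbf L}_AU$ induces an isomorphism $\phi:\mathrm{HH}^*(A)\to\mathrm{HH}^*(A')$. It preserves the cup product [Ri] and the Gerstenhaber bracket [Ke].

For $p>0$, Theorem D now follows from Theorem C(2). Assume from now on that $F$ has characteristic zero.

For a subring $S\subseteq F$ containing the coefficients of $h$ and $g$, let $A_S$ and $A'_S$ be the $S$-algebras with the same presentations. They are free $S$-modules.

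**Lemma 7.1.** There is a finitely generated subring $S\subseteq F$, containing any prescribed finite set, with the following property. The complexes $U,V$ descend to bounded complexes $U_S,V_S$ of finitely generated projective bimodules that are mutually inverse over $S$.

*Proof.* The ring $A\otimes A'^{\mathrm{op}}$ is an iterated Ore extension of $F$, so it is noetherian of finite global dimension. We may therefore take $U$ and $V$ to be bounded complexes of finitely generated projective bimodules. They are given by finitely many matrices, so they descend to some finitely generated $S$. The enveloping algebras over $S$ are also noetherian.

Choose a resolution $P_S\to A_S$ by finitely generated free bimodules. It remains a resolution after any base change, since $A_S$ is $S$-free. The isomorphism $A\cong U\otimes_{A'}V$ is represented by a chain map from $F\otimes_SP_S$ with finitely many nonzero components. After enlarging $S$, this map descends to
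$$P_S\to U_S\otimes_{A'_S}V_S.$$
The cohomology of its cone vanishes after tensoring with $F$, so it is $S$-torsion. We show that, after a localization, this cohomology is finitely generated.

The total cohomology $H^*(U_S)$ is a finitely generated bimodule. After tensoring with $F$ it is finitely generated as a left module. By faithful flatness, the same holds after tensoring with $\mathrm{Frac}\,S$.

Choose finitely many bimodule generators $w_j$ of $H^*(U_S)$ that also generate this last left module. After inverting one nonzero element of $S$, all $w_jx$ and $w_jy$ lie in $\sum_lA_Sw_l$. Then $H^*(U_S)$ is a finitely generated left $A_S$-module. Arrange the same for $V_S$ over $A'_S$.

As a complex of left modules, $V_S$ now has a resolution by finitely generated free modules. So the bounded complex $U_S\otimes_{A'_S}V_S$ has finitely generated total cohomology over $A_S$, and so does the cone. One nonzero element of $S$ therefore kills the cohomology of the cone. Invert this element, and repeat the argument for $V_S\otimes_{A_S}U_S$. ∎

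All the complexes involved are $S$-flat. So $U_S$ and $V_S$ remain mutually inverse after every base change, and the maps they induce on Hochschild cohomology are compatible with base change.

**Proof of Theorem D in characteristic zero.** Let $F_1$ be a splitting field of $hg$ over $F$, with Galois group $\Gamma$, and extend scalars to $F_1$.

By [BLO, Thm. 5.1(i)], the centre of $\mathrm{HH}^1(A)$ has the basis $\Delta_\lambda=D_{h/(x-\lambda)}$, where $\lambda$ runs through the $n$ distinct roots of $h$. Define $\Delta'_{\lambda'}$ in the same way for the roots $\lambda'$ of $g$. Then $g$ also has $n$ distinct roots, and
$$\phi(\Delta_\lambda)=\sum_{\lambda'}c_{\lambda'\lambda}\,\Delta'_{\lambda'}\qquad(c_{\lambda'\lambda}\in F_1).\tag{9}$$
Since $\phi$ is defined over $F$, we have $\gamma(c_{\lambda'\lambda})=c_{\gamma\lambda',\gamma\lambda}$ for all $\gamma\in\Gamma$. If $n=0$, both polynomials are constant, so assume $n\ge1$.

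Apply Lemma 7.1 over $F_1$. Choose $S$ to contain all the roots. Require also that the following be units of $S$: the leading coefficients of $h$ and $g$, the nonzero differences of roots, and the nonzero $c_{\lambda'\lambda}$. We have $F_1\otimes_S\mathrm{HH}^1(A'_S)=\mathrm{HH}^1(A'_{F_1})$. So after one more localization, (9) holds over $S$.

Let $\mathfrak m$ be a maximal ideal of $S$. The field $S/\mathfrak m$ is finite; let $p$ now denote its characteristic. Reduce modulo $\mathfrak m$. In degree zero, $\phi$ is an isomorphism of centres $\theta:Z\to Z'$. Compatibility with the Gerstenhaber bracket gives
$$\mathrm{Res}(\phi D)=\theta\circ\mathrm{Res}(D)\circ\theta^{-1}.$$

Thus conjugation by $\theta$ carries $L\subseteq\mathrm{Der}\,Z$ onto $L'\subseteq\mathrm{Der}\,Z'$. The determinant of the first inclusion is $ab$, so $\theta(ab)$ is a scalar multiple of the corresponding polynomial for $g$. By (3), unique factorization and the strict monotonicity of $\alpha+\beta$, there is a multiplicity-preserving bijection $\sigma$ from the roots of $h$ to those of $g$ with
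$$\theta(X)-\lambda^p=\mu\,\big(X-\sigma(\lambda)^p\big)\qquad\text{for all }\lambda.\tag{10}$$
The nonzero scalar $\mu$ does not depend on $\lambda$, since it is the coefficient of $X$ in $\theta(X)$.

The derivations of $Z$ that kill $X$ form the module $Z\partial_\zeta$. By (10), $\theta\partial_\zeta\theta^{-1}$ is therefore a nonzero scalar multiple of $\partial_\zeta$. By (P2),
$$\mathrm{Res}\,\Delta_\lambda=\Big(\frac{h^p}{x-\lambda}\Big)^{(p-1)}\partial_\zeta=-\frac{h^p}{X-\lambda^p}\,\partial_\zeta .$$
Hence $\mathrm{Res}\,\phi(\Delta_\lambda)$ is a nonzero scalar multiple of $\mathrm{Res}\,\Delta'_{\sigma(\lambda)}$.

The elements $\mathrm{Res}\,\Delta'_{\lambda'}$ are linearly independent over $S/\mathfrak m$, and the nonzero $c_{\lambda'\lambda}$ are units of $S$. Comparing with (9), we obtain
$$c_{\lambda'\lambda}\ne0\text{ in }F_1\iff\lambda'=\sigma(\lambda).$$
So $\sigma$ is independent of $\mathfrak m$ and commutes with $\Gamma$.

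If $n=1$, the roots $\lambda$ and $\sigma(\lambda)$ lie in $F$ and have the same multiplicity. A translation then gives the affine equivalence.

If $n\ge2$, fix distinct roots $\lambda_1,\lambda_2$ of $h$. By (10) and the injectivity of the Frobenius map, every root $\lambda$ satisfies
$$\frac{\lambda-\lambda_1}{\lambda_2-\lambda_1}\equiv\frac{\sigma(\lambda)-\sigma(\lambda_1)}{\sigma(\lambda_2)-\sigma(\lambda_1)}\pmod{\mathfrak m}.$$
This holds for every $\mathfrak m$. The maximal ideals of the finitely generated domain $S$ intersect in zero, so the two sides are equal.

Therefore $\sigma$ is the restriction of a unique affine map of $F_1$. By uniqueness this map commutes with $\Gamma$, so it is defined over $F$. It preserves multiplicities, so $h$ and $g$ are affinely equivalent over $F$, and $A_h\cong A_g$. The converse is clear. ∎
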